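\documentclass[a4paper,11pt]{article}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,amsfonts,hyperref,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\ee}{\mathrm{e}}
\DeclareMathOperator{\Var}{Var}

\title{Zero-free regions of tensor network contractions\\ via orthogonal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regts proved that a tensor network has nonzero contraction when each of its tensors is nearly constant, and he gave an explicit lower bound. We give a short proof of his theorem, with the same constants, from the Cauchy--Schwarz inequality and the theorem of Pythagoras. The proof needs only a bound on the variance of each tensor. It also shows that on graphs of maximum degree $\Delta$ the zero-free radius around the all-ones tensor is at least $1/\sqrt{\ee\Delta}$. This is asymptotically optimal if the tensors are not required to be symmetric.

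\medskip
\noindent{\footnotesize Keywords: edge-coloring models, partition functions, tensor networks, zero-free regions.}
\end{abstract}

\section{Introduction}
Barvinok \cite{B16} and Barvinok and Sober\'on \cite{BS17} showed how a region free of complex zeros can be turned into an approximation algorithm for a partition function. Regts \cite{R18} found such a region for edge-coloring models and tensor networks, and deduced from it both algorithms and a continuity result for sparse graph limits. In this paper we give a simpler proof of his zero-freeness theorem. We first recall the statement and then compare our argument with the existing ones.

\subsection{Contractions of tensor networks}
Graphs are finite and may have loops and multiple edges. A loop counts twice at its vertex. Fix a number of colors $k$, and let $\N^k_d$ be the set of vectors in $\N^k$ with coordinate sum $d$. A \emph{tensor network} on $G=(V,E)$ is a family $h$ of maps $h^v:\N^k_{\deg(v)}\to\C$, one for each $v\in V$. Its \emph{contraction} is
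\[
p(G)(h):=\sum_{\phi:E\to[k]}\ \prod_{v\in V}h^v(\phi_v),
\]
where $\phi_v\in\N^k_{\deg(v)}$ records how often each color occurs at $v$. If all $h^v$ are restrictions of a single map $\N^k\to\C$, that map is called an \emph{edge-coloring model} and $p(G)(h)$ is its \emph{partition function}. The main theorem of \cite{R18} is the following.

\begin{theorem}[Regts {\cite[Theorem 6]{R18}}]\label{thm:regts}
Let $G=(V,E)$ have maximum degree $\Delta$. Let $\eta>0$, $\theta\in(0,2\pi/3)$ and $\beta\le\eta\theta\cos(\theta/2)$, and put $\delta:=\min\{\eta,\beta/(\Delta+1)\}$. Suppose that
\[
|h^v(\alpha)|\ge\eta\quad\text{and}\quad|h^v(\alpha)-h^v(\alpha')|<\delta
\]
for all $v\in V$ and $\alpha,\alpha'\in\N^k_{\deg(v)}$. Then $|p(G)(h)|\ge(\eta\cos(\theta/2))^{|V|}k^{|E|}>0$.
\end{theorem}

\subsection{Proving absence of roots}
{\bf Earlier proofs.} Regts fixes the colors of a set of edges and proves three statements by a joint induction: the restricted sums are nonzero, the angles between them are small, and their partial derivatives are relatively small. To pass between these statements he integrates a logarithmic derivative and uses a lemma of Bukh on sums of plane vectors. Chen, Liu and Vigoda \cite[Appendix A.2]{CLV24} follow the same route.

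The shortest argument of this type that we know is due to Barvinok \cite[Theorem 1.1]{B24}; see \cite{B26} for a continuation. He shows inductively that restricted sums are nonzero and rotate only a little when one edge is recolored. This again uses the lemma on plane vectors, and the functions affected by the recoloring are exchanged one at a time. For $\Delta\ge2$ his result applies when a recoloring changes the logarithm of each tensor by at most $1/(6\sqrt{\Delta-1})$. It therefore already gives a zero-free radius of order $1/\sqrt\Delta$, but it does not contain Theorem \ref{thm:regts}, whose region is larger for small $\Delta$.

Other regions have been obtained from polymer expansions, by Casel et al.\ \cite{CFFGL} for Holant problems and by Cheng \cite[Theorem F.4]{C26} for projected entangled pair states. Cheng's hypothesis, like the one below, is a bound in Frobenius norm.

\medskip
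\noindent{\bf Our contribution.} We never fix the color of an edge. Instead we regard a partly contracted network as one vector in a Hilbert space, and show that averaging over a further edge removes only a small fraction of its squared length (Lemma \ref{lem:key}). This inequality is the entire induction hypothesis. It makes sense for the zero vector too, so nonvanishing does not have to be carried through the induction. The lemma on plane vectors is not needed, and neither are logarithms, derivatives of the partition function, or comparisons with modified networks. The lower bound then follows from the triangle inequality.

\subsection{The size of the zero-free region}
Regts deduces that $p(G)(h)\ne0$ when all entries are close to $1$. The radius he obtains lies between $0.35/(\Delta+1)$ and $0.57/(\Delta+1)$ \cite[Theorem 1 and Corollary 6a]{R18}, and he asks for a more precise description of the zero-free region. Our lemma gives the following as a by-product.

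\begin{theorem}\label{thm:radius}
Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge1$. If $|h^v(\alpha)-1|\le1/\sqrt{\ee\Delta}$ for all $v$ and $\alpha$, then $p(G)(h)\neq0$.
\end{theorem}

Since $2\sqrt\Delta\le\Delta+1$, this radius exceeds $1.21/(\Delta+1)$ for every $\Delta$.

\subsection{Organisation of the paper}
Section \ref{sec:prel} rewrites contractions as averages. Section \ref{sec:absence} contains the proof of Theorem \ref{thm:regts}, which uses no result from the papers cited above. Theorem \ref{thm:radius} and its sharpness are treated separately in Section \ref{sec:radius}, and Section \ref{sec:remarks} lists two questions.

\section{Preliminaries}\label{sec:prel}
From now on $G=(V,E)$ has maximum degree at most $\Delta$, where $\Delta\ge1$ is an integer. We write $E_v$ for the set of edges at $v$. Thus $|E_v|\le\Delta$ and $2|E|\le\Delta|V|$.

\subsection{Averages}
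Color the edges independently and uniformly at random. For $F:[k]^E\to\C$ put $\|F\|^2:=\E|F|^2$ and $\Var F:=\|F-\E F\|^2$. For $D\subseteq E$, let $\E_DF$ be the function obtained by averaging $F$ over the colors of the edges in $D$. Then $\E_D$ is the orthogonal projection onto the functions that depend on no edge of $D$, and $\E_D\E_{D'}=\E_{D\cup D'}$.

If every edge on which both $g$ and $H$ depend lies in $D$, then
\begin{equation}\label{eq:cs}
\|\E_D(gH)\|\le\|g\|\,\|H\|,\qquad\text{with equality if }D=\emptyset.
\end{equation}
Indeed, Cauchy--Schwarz gives $|\E_D(gH)|^2\le\E_D|g|^2\cdot\E_D|H|^2$ pointwise, with equality if $D=\emptyset$. The two factors on the right depend on disjoint sets of edges, so taking expectations gives \eqref{eq:cs}. This is the familiar submultiplicativity of the Frobenius norm; compare Finner's inequality \cite{F92}.

\subsection{Partial contractions}
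By a \emph{network} we mean a family of functions $f_v:[k]^E\to\C$, $v\in V$, such that $f_v$ depends only on the edges in $E_v$. No symmetry is assumed. We write $Z:=\E\prod_{v\in V}f_v$. A tensor network $h$ gives the network $f_v(\phi):=h^v(\phi_v)$, for which $p(G)(h)=k^{|E|}Z$.

A \emph{partial contraction on $U\subseteq V$} is a function
\[
F=\E_A\prod_{v\in U}f_v,
\]
where $A\subseteq E$ is any set containing all edges with both ends in $U$. If $F$ is a partial contraction on $U$, then so is $\E_BF$ for every $B\subseteq E$. We \emph{split off} a vertex $u\in U$ by writing
\begin{equation}\label{eq:split}
F=\E_D(f_uH),\qquad\text{where}\quad D:=A\cap E_u,\quad H:=\E_{A\setminus D}\prod_{v\in U\setminus\{u\}}f_v.
\end{equation}
Here $H$ is a partial contraction on $U\setminus\{u\}$. Every edge joining $u$ to $U\setminus\{u\}$ lies in $D$, so
\begin{equation}\label{eq:indep}
\text{$H$ depends on no edge of $E_u\setminus D$.}
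\end{equation}

\section{Absence of roots for networks of small variance}\label{sec:absence}
We prove Theorem \ref{thm:regts} in the following stronger form.

\begin{theorem}\label{thm:variance}
Let $0<c\le1$. If a network satisfies $\Var f_v\le\frac{1-c^4}{4\Delta}\|f_v\|^2$ for all $v\in V$, then
\[
|Z|\ge c^{|V|}\prod_{v\in V}\|f_v\|.
\]
\end{theorem}

Before proving this, we check that it gives the constants of Theorem \ref{thm:regts}.

\begin{proof}[Proof of Theorem \ref{thm:regts}]
The statement is trivial if $G$ has no edges, so let $\Delta\ge1$. Put $t:=\theta/2$, $c:=\cos t$ and $f_v(\phi):=h^v(\phi_v)$, so that $\|f_v\|\ge\eta$. We have $\sin t+\tan t\ge2t$, because on $[0,\pi/2)$ the derivative of the left side is at least $\cos t+1/\cos t\ge2$. Hence
\[
1-c^4=c^2(\sin^2t+\tan^2t)\ge\tfrac12c^2(\sin t+\tan t)^2\ge2t^2c^2.
\]
Taking two independent colorings $\phi,\phi'$ and using $(\Delta+1)^2\ge4\Delta$, we get
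\[
\Var f_v=\tfrac12\E|f_v(\phi)-f_v(\phi')|^2\le\frac{\delta^2}{2}\le\frac{2t^2c^2}{(\Delta+1)^2}\,\eta^2\le\frac{1-c^4}{4\Delta}\|f_v\|^2.
\]
Theorem \ref{thm:variance} now gives $|p(G)(h)|=k^{|E|}|Z|\ge k^{|E|}(c\eta)^{|V|}$.
\end{proof}

\subsection{A proof of Theorem \ref{thm:variance}}
The proof rests on one lemma.

\begin{lemma}\label{lem:key}
Let $0\le q<1$, and suppose that for each $v\in V$ there is $a_v\in\C$ with
\[
\|f_v-a_v\|^2\le q(1-q)^{\Delta-1}|a_v|^2.
\]
Then $\|\E_BF\|^2\ge(1-q)^{|B|}\|F\|^2$ for every partial contraction $F$ and every $B\subseteq E$.
\end{lemma}

\begin{proof}
Let $F=\E_A\prod_{v\in U}f_v$. We use induction on $|U|$; for $U=\emptyset$ we have $F=1$. Partial contractions on $U$ are closed under averaging, so it suffices to treat $B=\{e\}$. We may assume that $F$ depends on $e$. Then $e\notin A$, and $e$ has an end $u\in U$.

Split off $u$ as in \eqref{eq:split}, and put $K:=a_u\E_DH$. As $e\in E_u\setminus D$, we have $|D|\le\Delta-1$, and by \eqref{eq:indep} the function $K$ does not depend on $e$. By \eqref{eq:cs}, \eqref{eq:indep} and the induction hypothesis for $H$,
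\[
\|F-K\|^2=\|\E_D((f_u-a_u)H)\|^2\le q(1-q)^{\Delta-1}|a_u|^2\|H\|^2\le q\|K\|^2.
\]
Among all functions that do not depend on $e$, the closest to $F$ is $\E_{\{e\}}F$. Therefore
\[
\|F-\E_{\{e\}}F\|^2\le\|F-(1-q)K\|^2=q\|F\|^2+(1-q)\big(\|F-K\|^2-q\|K\|^2\big)\le q\|F\|^2,
\]
where the equality is checked by expanding the squares. By Pythagoras, $\|\E_{\{e\}}F\|^2\ge(1-q)\|F\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variance}]
Put $q:=(1-c^2)/(2\Delta)$. Then $\frac{1-c^4}{4\Delta}=q(1-\Delta q)\le q(1-q)^\Delta$, so
\begin{equation}\label{eq:var}
\Var f_v\le q(1-q)^\Delta\|f_v\|^2\le q\|f_v\|^2.
\end{equation}
In particular $|\E f_v|^2\ge(1-q)\|f_v\|^2$, and so Lemma \ref{lem:key} applies with $a_v=\E f_v$.

Consider any splitting $F=\E_D(f_uH)$ as in \eqref{eq:split}, and let $d:=|D|\le\Delta$. Write $f_u=g_0+g_1$ and $H=H_0+H_1$, where $g_0:=\E_Df_u$ and $H_0:=\E_DH$. The mixed terms average to zero, so
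\[
F=g_0H_0+\E_D(g_1H_1).
\]
Moreover,
\[
\|g_1\|^2\le dq\|f_u\|^2\qquad\text{and}\qquad\|H_1\|^2\le dq\|H\|^2.
\]
The first bound holds because $g_1=0$ if $d=0$, while $\|g_1\|^2\le\Var f_u\le q\|f_u\|^2$ in any case, by \eqref{eq:var}. The second follows from Lemma \ref{lem:key}, since $(1-q)^d\ge1-dq$.

By \eqref{eq:indep}, the functions $g_0$ and $H_0$ depend on disjoint sets of edges, and $g_1$ and $H_1$ share only edges of $D$. So \eqref{eq:cs} and Pythagoras give
\[
\|F\|\ge\|g_0\|\|H_0\|-\|g_1\|\|H_1\|\ge(1-2dq)\|f_u\|\|H\|\ge c^{2d/\Delta}\|f_u\|\|H\|.
\]
The last step is the weighted AM--GM inequality, as $1-2dq=(1-\frac d\Delta)\cdot1+\frac d\Delta\cdot c^2$.

Now start from $F=Z$, with $U=V$ and $A=E$, and split off all vertices in turn. We end with the constant $1$, and the sets $D$ that occur partition $E$. Hence
\[
|Z|\ge c^{2|E|/\Delta}\prod_{v\in V}\|f_v\|\ge c^{|V|}\prod_{v\in V}\|f_v\|.\qedhere
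\]
\end{proof}

\section{The zero-free radius around the all-ones tensor}\label{sec:radius}
In this section we prove Theorem \ref{thm:radius} and show that it is close to best possible.

\begin{proof}[Proof of Theorem \ref{thm:radius}]
We show more generally that $Z\ne0$ for every network with $\|f_v-1\|\le1/\sqrt{\ee\Delta}$ for all $v$. Put $q:=1/(\Delta+1)$. Then $(1-q)^\Delta>1/\ee$ and $q(1-q)^{\Delta-1}=(1-q)^\Delta/\Delta$, so Lemma \ref{lem:key} applies with $a_v=1$. Together with \eqref{eq:cs}, it shows that every splitting \eqref{eq:split} satisfies
\[
\|F\|\ge\|\E_DH\|-\|\E_D((f_u-1)H)\|\ge\Big((1-q)^{\Delta/2}-\frac1{\sqrt{\ee\Delta}}\Big)\|H\|.
\]
The factor in brackets is positive. Splitting off all vertices from $Z$ therefore gives $|Z|>0$.
\end{proof}

In both examples below $k=2$, and the color of an edge $e$ is written as $x_e\in\{-1,1\}$.

\begin{ex}\label{ex:tree}
Let $\Delta\ge3$, $d:=\Delta-1$ and $\lambda:=(d-1)^{d-1}/d^d=\max_{s>0}s/(1+s)^d$. For each $r>\sqrt\lambda$ we construct a network with $|f_v-1|\le r$ everywhere and $Z=0$. Since $\lambda\sim1/(\ee\Delta)$, the radius $1/\sqrt{\ee\Delta}$ is asymptotically optimal for general networks. The threshold $\lambda$, and the use of a tree recursion to attain it, are familiar from the independence polynomial \cite{S85,SS05}.

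Put $t_0:=r$ and $t_{j+1}:=r(1+t_j^2)^{d/2}$. Then $t_{j+1}^2\ge(r^2/\lambda)t_j^2$, so $t_m\ge1$ for some $m\ge1$. Take the complete $d$-ary tree of height $m$, with the leaves at height $0$. For a vertex $v$ at height $j\geq 1$ let $M_v:=\prod_{e}(1+it_{j-1}x_e)$, where $e$ runs over the edges from $v$ to its children. For a leaf let $M_v:=1$. At every height $j$ we then have $\E M_v=1$ and $|M_v|=t_j/r$. Define
\[
f_v:=\begin{cases}1+it_jx_e/M_v&\text{if $v$ has height $j<m$ and $e$ joins $v$ to its parent,}\\
1-1/M_v&\text{if $v$ is the root.}\end{cases}
\]
Then $|f_v-1|\le r$. By induction on $j<m$, contracting the subtree rooted at a vertex $v$ of height $j$ gives the average of $f_vM_v$ over the edges to its children, which is $1+it_jx_e$. At the root we obtain $Z=\E(M_v-1)=0$.
\end{ex}

\begin{ex}\label{ex:star}
The functions in Example \ref{ex:tree} are not symmetric. For a symmetric example take the star with $\Delta\ge2$ edges. Put $1+irx_e$ at the leaf of the edge $e$, and $1-\prod_e(1+irx_e)^{-1}$ at the center. This is an edge-coloring model, and $Z=0$ as before. Its entries are within $\max\{r,(1+r^2)^{-\Delta/2}\}$ of $1$. For $r=\sqrt{(\ln\Delta)/\Delta}$ and large $\Delta$ this maximum is $r$. So for edge-coloring models Theorem \ref{thm:radius} is optimal up to a factor $O(\sqrt{\ln\Delta})$.
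\end{ex}

\section{Concluding remarks}\label{sec:remarks}
The algorithms and the limit theorem for edge-coloring models in \cite{R18} start from the fact that $z\mapsto p(G)(1+z(h-1))$ has no roots in a fixed disk of radius greater than $1$. Theorem \ref{thm:radius} provides such a disk whenever all entries of $h$ are within a fixed distance $r<1/\sqrt{\ee\Delta}$ of $1$. We end with two questions.
\begin{itemize}
\item For edge-coloring models and large $\Delta$, the zero-free radius lies between $1/\sqrt{\ee\Delta}$ and $\sqrt{(\ln\Delta)/\Delta}$. What is its order of magnitude?
\item Property \eqref{eq:indep} uses that an edge has at most two ends, whereas the result of \cite{B24} also covers hypergraphs. Is there an analogue of Lemma \ref{lem:key} for hypergraphs, perhaps in another $L^p$ norm?
\end{itemize}

\end{document}
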